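\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ini}{in}

\title{Which quiver flag varieties have Gelfand--Cetlin degenerations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
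Kalashnikov showed that the Pl\"ucker coordinates of a $Y$-shaped quiver flag variety form a SAGBI basis, and that the resulting toric variety is a Gorenstein toric quiver variety. We prove that the Pl\"ucker coordinates form a SAGBI basis for every quiver flag variety on a given connected graph if and only if the graph has type $A$ or $\widetilde A$. In these types the degenerate toric variety is Gorenstein and has a small resolution, and in type $A$ it is a toric quiver variety for every orientation. On any other graph there is a Fano counterexample which no change of coordinates repairs. We also construct, in every dimension at least nine, a Fano quiver flag variety that does not degenerate to any Fano toric quiver variety.
\end{abstract}

\maketitle

\section{Introduction}

Quiver flag varieties and their subvarieties are a rich source of Fano varieties. Mirror symmetry is expected to attach a Laurent polynomial to each of them, and the usual way to find it is through a toric degeneration. The model is the Gelfand--Cetlin degeneration of a flag variety \cite{GL,BCKS}. It is given by the Pl\"ucker coordinates alone, its special fiber is Gorenstein, and that fiber can be read off from a ladder diagram. Kalashnikov \cite{K} extended all three features to $Y$-shaped quiver flag varieties, and raised the problem of finding good degenerations for other quivers. In this paper we determine the graphs for which the construction extends, and show that it does not extend to all quiver flag varieties.

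\subsection*{Pl\"ucker coordinates and SAGBI bases}
A quiver flag variety $M_Q$ is determined by an acyclic quiver $Q$ with a unique source $0$ and a dimension vector $\br$. Let $Q^\circ$ be the quiver obtained by deleting $0$. The \emph{graph} of $M_Q$ is the underlying graph of $Q^\circ$. It may have multiple edges, but it has no loops. A connected graph has type $A$ if it is a path, and type $\widetilde A$ if it is a cycle; a double edge counts as a cycle. The graph of a $Y$-shaped quiver is a disjoint union of paths, each oriented away from one of its vertices.

The determinants of the tautological bundles embed $M_Q$ in a product $\mathbf P$ of projective spaces. Its coordinate ring, the quiver Pl\"ucker algebra, is generated by the maximal minors of certain matrices $A_i$.

\begin{thm}\label{thm:main}
For a connected graph $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ has type $A$ or $\widetilde A$.
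\item For every quiver flag variety with graph $\Gamma$, the maximal minors of the $A_i$ are a SAGBI basis of the quiver Pl\"ucker algebra under some term order.
\item For every Fano quiver flag variety with graph $\Gamma$, the ideal of Pl\"ucker relations has the same multigraded Hilbert function as some toric ideal.
\end{enumerate}
\end{thm}

In (2) the acyclic orientation, the dimension vector and the arrows out of $0$ are arbitrary. Condition (3) is much weaker than (2). When it fails for a variety, the Pl\"ucker ideal has no flat degeneration to a toric ideal, in any coordinates.

\subsection*{The degenerate toric variety}
Call a projective toric variety \emph{unimodular} if every linearly independent set of primitive ray generators is part of a basis of the lattice. Such a variety has a small resolution. Toric quiver varieties are unimodular.

\begin{thm}\label{thm:degen}
If the graph of $M_Q$ has type $A$ or $\widetilde A$, then $M_Q$ has a flat degeneration inside $\mathbf P$ to a unimodular Gorenstein toric variety $X(Q)$. In type $A$, $X(Q)$ is a toric quiver variety.
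\end{thm}

For $Y$-shaped quivers this is the degeneration of \cite{K}. Together with results of Nishinou--Nohara--Ueda and Tonkonog, it gives explicit Laurent polynomial mirrors (Corollary \ref{cor:mirror}). Vertices of dimension one need no restriction on their valence, so we also obtain degenerations on arbitrary graphs.

\begin{thm}\label{thm:thin}
Suppose that each vertex of dimension at least two is incident to at most two arrows whose tail has dimension at least two. Then the Pl\"ucker ideal has a toric initial ideal, which gives a flat degeneration of $M_Q$ inside $\mathbf P$ to a normal Gorenstein toric variety.
\end{thm}

\subsection*{Degenerations outside the Pl\"ucker embedding}
One might hope to reach a toric quiver variety from every Fano quiver flag variety by giving up the embedding in $\mathbf P$. For Fano special fibers, which are the ones used in mirror symmetry, this is impossible too.

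\begin{thm}\label{thm:no}
In every dimension at least nine there is a Fano quiver flag variety with no flat projective degeneration to a unimodular toric Fano variety. In particular it does not degenerate to a Fano toric quiver variety.
\end{thm}

\subsection*{Earlier work and remaining questions}
Heuberger--Kalashnikov \cite{HK} and Kalashnikov \cite{K2} construct SAGBI bases for Kronecker moduli spaces. These generally need generators of higher degree, whereas our question is when the Pl\"ucker coordinates suffice. Like \cite{K2}, we constrain the initial term of an invariant by Gelfand--Cetlin inequalities. The periodic matrix of \S\ref{sec:sagbi} is in the spirit of the SAGBI basis of Sottile--Sturmfels for the quantum Grassmannian \cite{SS}, and our periodic shapes are cylindric in the sense of \cite{GK}. The passage from order polytopes to flow polytopes by planar duality appears in \cite{LMS}. Lemma \ref{lem:codim2} is an elementary relative of results of Peeva--Sturmfels \cite{PS}. Proposition \ref{prop:flat} uses the method of de Fernex--Hacon \cite{dFH} and Totaro \cite{Tot}, whose theorems have $\QQ$-factoriality hypotheses that are not available here.

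Theorem \ref{thm:main} classifies graphs. We do not classify individual orientations or dimension vectors. For a fixed orientation we prove failure whenever three paths lead from one vertex to the sinks (Theorem \ref{thm:fail}), but we do not decide, for example, the case of three arrows into one sink.

\subsection*{Plan of the paper}
In \S\ref{sec:back} we recall the quiver Pl\"ucker algebra and some toric geometry. In \S\ref{sec:sagbi} we construct the SAGBI bases and prove Theorem \ref{thm:thin}. In \S\ref{sec:ladder} we describe the degenerate toric variety and prove Theorem \ref{thm:degen}. In \S\ref{sec:obstr} we construct the counterexamples and finish the proofs of Theorems \ref{thm:main} and \ref{thm:no}.

\section{Quiver flag varieties and toric degenerations}\label{sec:back}

\subsection{Quiver flag varieties}
Let $Q$ be a finite acyclic quiver with vertices $0,\dots,\rho$ and unique source $0$, and let $\br=(r_0,\dots,r_\rho)$ with $r_0=1$. Write $s(e)$ and $t(e)$ for the tail and head of an arrow $e$, and $n_i$ for the number of arrows from $0$ to $i$. Put
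\[
s_i=\sum_{t(e)=i}r_{s(e)},\qquad s_i'=\sum_{s(e)=i}r_{t(e)}.
\]
As usual we assume $s_i>r_i\geq1$ for $i\geq 1$; a vertex with $s_i=r_i$ can be eliminated without changing the variety.

A point of the representation space $\Rep(Q,\br)$ is \emph{stable} if the representation is generated by its component at $0$. The quiver flag variety $M_Q$ is the moduli space of stable representations. By \cite{Craw}, it is smooth and projective of dimension $\sum_i r_i(s_i-r_i)$, and it carries globally generated tautological bundles $W_i$ of rank $r_i$. Its anticanonical bundle is $\bigotimes_i(\det W_i)^{s_i-s_i'}$, and it is Fano if $s_i>s_i'$ for all $i\geq1$.

\subsection{The quiver Pl\"ucker algebra}
Let $\Pi_i$ be the set of paths from $0$ to $i$. We write $\gamma\pi$ for the path $\gamma$ followed by $\pi$. A representation gives an $r_i\times|\Pi_i|$ matrix $B_i$, whose column $\pi$ is the composite along $\pi$. Stability means that every $B_i$ has rank $r_i$. The kernels $K_i\subset\CC^{\Pi_i}$ of the $B_i$ identify $M_Q$ with the variety of tuples of subspaces of codimensions $r_i$ such that
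\[
K_i\supset\bigoplus_{t(e)=i}K_{s(e)},\qquad K_0=0.
\]
Their Pl\"ucker coordinates embed $M_Q$ in a product $\mathbf P$ of $\rho$ projective spaces. Let $I\subset\CC[p]$ be its $\ZZ^\rho$-graded prime ideal, the ideal of Pl\"ucker relations.

Following \cite[\S3.2]{K}, we parametrize $K_i$ as the row span of a matrix $A_i$ with columns indexed by $\Pi_i$. It has one row for each pair $(\pi,t)$, where $\pi$ is a possibly trivial path from a vertex $j\geq1$ to $i$, and $1\leq t\leq s_j-r_j$. This row has the variable $x^{(j)}_{t\gamma}$ in column $\gamma\pi$ for each $\gamma\in\Pi_j$, and zeros elsewhere.

The \emph{quiver Pl\"ucker algebra} $\Pl(Q,\br)\cong\CC[p]/I$ is the subalgebra of $\CC[x]$ generated by the maximal minors of the $A_i$. It is also isomorphic to the algebra generated by the maximal minors of the $B_i$, with complementary minors corresponding up to sign.

An element of degree $a\in\ZZ_{\geq0}^\rho$ is homogeneous in the variables $x^{(j)}_{t\gamma}$ with fixed $j,t$, of degree
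\begin{equation}\label{eq:degree}
\sum_k \#\{\text{paths from $j$ to $k$}\}\,a_k .
\end{equation}
This system is unitriangular. So $a$ is an integral linear function of the exponent of any term of the element.

\subsection{SAGBI degenerations}
Elements of a subalgebra of a polynomial ring form a \emph{SAGBI basis} if their initial terms generate the initial algebra. A \emph{toric ideal} is the kernel of a map from a polynomial ring to a Laurent polynomial ring that sends each variable to a scalar multiple, possibly zero, of a monomial.

\begin{lem}\label{lem:gor}
Suppose that the Pl\"ucker coordinates form a SAGBI basis for some embedding of $\Pl(Q,\br)$ in a polynomial ring. Then the toric ideal $J$ of their initial terms is an initial ideal of $I$. If the initial algebra is normal, then $M_Q$ degenerates inside $\mathbf P$ to the normal toric variety $X=V(J)$, which is Gorenstein with $\omega_X^{-1}=\cO(s_1-s_1',\dots,s_\rho-s_\rho')$.
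\end{lem}

\begin{proof}
The first assertion is \cite[Theorem 11.4]{Stu}. It gives a flat family $\cX\subset\mathbf P\times\CC$ with special fiber $X$, trivialized over $\CC^*$ by a one-parameter group of automorphisms of $\mathbf P$. All fibers are normal and Cohen--Macaulay, hence so is $\cX$. The rank one reflexive sheaf $\omega_\cX(s-s')$ is trivial away from $X$. Since $X$ is a principal prime divisor, this sheaf is trivial. Now restrict to $X$.
\end{proof}

\subsection{Unimodular toric varieties}
A matrix is \emph{totally unimodular} if all its minors are $0$ or $\pm1$. For example, a matrix has this property if each row contains at most one $1$, at most one $-1$, and no other non-zero entry. Let $H$ be totally unimodular and $b$ integral, and suppose $P=\{u:Hu\geq b\}$ is a non-empty polytope. Then $P$ is a lattice polytope, and every lattice point of $kP$ is a sum of $k$ lattice points of $P$. These are theorems of Hoffman--Kruskal and Baum--Trotter; see \cite[Chapter 19]{Sch}.

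\begin{lem}\label{lem:unimod}
The toric variety of such a polytope is unimodular. Any unimodular toric variety has a small projective resolution. If it is $\QQ$-Gorenstein, then it is Gorenstein and terminal.
\end{lem}

\begin{proof}
The affine span of $P$ is cut out by a linearly independent set $H_0$ of rows. Each facet is defined by the restriction of a row to $\ker H_0$. If the restrictions of a set $H_1$ of rows are independent, then $H_0\cup H_1$ has a maximal minor $\pm1$, so it is part of a lattice basis. Hence the restrictions of $H_1$ are part of a basis of the lattice dual to $\ker H_0$.

A projective simplicial refinement of the fan with the same rays exists \cite[Proposition 11.1.7]{CLS}, and unimodularity makes it smooth. Each maximal cone has a lattice basis among its ray generators, so $\QQ$-Cartier Weil divisors are Cartier. A Gorenstein variety with a small resolution is terminal.
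\end{proof}

A \emph{toric quiver variety} is a moduli space of semistable representations of an acyclic quiver with all dimensions equal to one. For the stability condition $\theta$, it is the toric variety of the flow polytope $\{y\geq0:\partial y=\theta\}$, where $\partial$ is the incidence matrix \cite{AH}. By Lemma \ref{lem:unimod} it is unimodular.

\section{SAGBI bases in types $A$ and $\widetilde A$}\label{sec:sagbi}

Until \S\ref{sec:thin} we assume that the graph of $M_Q$ is a path or a cycle. We first realize all the $A_i$ inside one matrix, and then describe the initial algebra by tableaux.

\subsection{A periodic matrix}
Number the vertices of $Q^\circ$ consecutively along the graph, and pass to the universal cover. Its vertex set is $\{1,\dots,\rho\}$ in type $A$ and $\ZZ$ in type $\widetilde A$. In the second case we extend all data periodically. In type $A$, references to the period are to be ignored.

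In the cover, let $U_k$ be the set of vertices with a path to $k$, and $D_j$ the set of vertices with a path from $j$. Trivial paths are allowed. These sets are intervals, and they are finite because $Q$ is acyclic. They satisfy the following.
\begin{itemize}
\item If $j\to j+1$, then $U_j$ is an initial segment of $U_{j+1}$, and $D_{j+1}$ is a final segment of $D_j$.
\item If $j\leftarrow j+1$, then $U_{j+1}$ is a final segment of $U_j$, and $D_j$ is an initial segment of $D_{j+1}$.
\end{itemize}

Give each vertex $j$ of the cover a block of $s_j-r_j\geq1$ rows and a block of $n_j$ columns. Number the rows, and also the columns, by consecutive integers in the order of the blocks. The \emph{support} $S_\alpha$ of a row $\alpha$ in block $j$ is the set of columns in the blocks $U_j$. It is a non-empty interval, and lifting paths identifies it with $\Pi_j$.

Let $\mathbf A$ have entry $x_{\alpha\beta}$ for $\beta\in S_\alpha$ and zeros elsewhere. Put $L=\sum_{j=1}^\rho(s_j-r_j)$ and $N=\sum_{j=1}^\rho n_j$. In type $\widetilde A$ we identify
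\[
x_{\alpha+L,\beta+N}=x_{\alpha\beta}.
\]
In that case $L\geq\rho\geq2$, so consecutive rows never share a variable. By lifting paths again, $A_k$ is the submatrix of $\mathbf A$ on the rows and columns in the blocks $U_k$.

Give $x_{\alpha\beta}$ the weight $C-(N\alpha-L\beta)^2$, with $C$ large enough that all weights are positive. This respects the identification above. Fix a term order refining these weights.

\begin{lem}\label{lem:diag}
If a square submatrix of $\mathbf A$ has no zero on its diagonal, then the initial term of its determinant is the product of the diagonal entries.
\end{lem}

\begin{proof}
Let the rows be $\alpha_1<\dots<\alpha_k$ and the columns $\beta_1<\dots<\beta_k$. The term of a permutation $\sigma$, if it is non-zero, has weight $2NL\sum_i\alpha_i\beta_{\sigma(i)}$ plus a constant. By the rearrangement inequality, only the identity attains the maximum.
\end{proof}

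\subsection{Tableaux}
Fix $a\in\ZZ_{\geq0}^\rho$. For each vertex $k$ of the cover, draw $a_k$ columns of boxes occupying the rows of $A_k$. Place these columns from right to left as $k$ increases. A row $\alpha$ in block $j$ then consists of
\[
d_\alpha=\sum_{k\in D_j}a_k
\]
consecutive boxes. This is the number in \eqref{eq:degree}.

Call the pair of rows $(\alpha,\alpha+1)$ \emph{forward} if they lie in the same block, or in blocks joined by an arrow $j\to j+1$. Otherwise call it \emph{backward}. The rows of a forward pair have the same left end, and $d_\alpha\geq d_{\alpha+1}$. The rows of a backward pair have the same right end, and $d_\alpha\leq d_{\alpha+1}$. Put $\delta_\alpha=0$ in the first case and $\delta_\alpha=d_{\alpha+1}-d_\alpha$ in the second.

\begin{mydef}
A \emph{tableau of degree $a$} is a filling of this diagram in which row $\alpha$ has entries in $S_\alpha$, rows weakly increase, and columns strictly increase downwards. In type $\widetilde A$ we require that translating the diagram by one period adds $N$ to each entry. The monomial $x^T$ of a tableau $T$ has one factor $x_{\alpha\beta}$ for each box in row $\alpha$ with entry $\beta$, boxes being counted modulo the period.
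\end{mydef}

A column of $T$ belonging to the vertex $k$ selects a maximal minor of $A_k$ with no zero on its diagonal. Take one column from each translation class. By Lemma \ref{lem:diag}, $x^T$ is the product of the initial terms of the corresponding minors.

Given a monomial in which $x_{\alpha\beta}$ has exponent $m_{\alpha\beta}$, put $g_{\alpha\beta}=\sum_{\beta'\leq\beta}m_{\alpha\beta'}$. If its row sums are the $d_\alpha$, it determines a filling with weakly increasing rows. This filling is a tableau if and only if
\begin{equation}\label{eq:interlace}
g_{\alpha+1,\beta}\leq g_{\alpha,\beta-1}+\delta_\alpha\qquad\text{for all }\alpha,\beta.
\end{equation}
Indeed, for $q>\delta_\alpha$, the $q$th box of row $\alpha+1$ lies below the $(q-\delta_\alpha)$th box of row $\alpha$.

We will deduce \eqref{eq:interlace} from the classical case of two rows.

\begin{lem}\label{lem:tworow}
Let $f\neq0$ be a polynomial in $u_1,\dots,u_n,v_1,\dots,v_n$ and possibly further variables, invariant under $v\mapsto v+tu$ for all $t\in\CC$. Take a term order with $u_iv_j>u_jv_i$ for $i<j$. Then for each $q$, the degree of $\ini(f)$ in $v_1,\dots,v_q$ is at most its degree in $u_1,\dots,u_{q-1}$.
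\end{lem}

\begin{proof}
Expand $f$ in the further variables, and split each coefficient by its bidegree in $u,v$. Each piece is killed by $\sum u_i\,\partial/\partial v_i$. So we may assume that $f\in\CC[u,v]$ has bidegree $(d,d')$. By the Cauchy formula, $d\geq d'$, and the invariants of this bidegree form the irreducible $\GL(n)$-module of highest weight $(d,d')$. Its dimension is the number of semi-standard tableaux of that shape.

Each such tableau gives a product of invariants $u_iv_j-u_jv_i$ and $u_i$, whose initial monomial records its two rows. A vector space of polynomials has as many initial monomials as its dimension, so $\ini(f)$ is a multiple of one of these. The inequality holds because columns strictly increase.
\end{proof}

\begin{thm}\label{thm:sagbi}
The initial monomials of elements of degree $a$ in $\Pl(Q,\br)$ are exactly the $x^T$ with $T$ a tableau of degree $a$. The maximal minors of the $A_i$ form a SAGBI basis, and the initial algebra is normal.
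\end{thm}

\begin{proof}
We have seen that each $x^T$ is the initial term of a product of minors. Conversely, let $f\neq0$ have degree $a$. By \eqref{eq:degree}, the exponent of $\ini(f)$ has row sums $d_\alpha$. We check \eqref{eq:interlace}.

Suppose that $(\alpha,\alpha+1)$ is forward. Then $S_\alpha$ is an initial segment of $S_{\alpha+1}$. Consider the substitution
\[
x_{\alpha+1,\beta}\longmapsto x_{\alpha+1,\beta}+t\,x_{\alpha\beta}\qquad(\beta\in S_\alpha).
\]
It changes row $\alpha+1$ of $\mathbf A$, and each translate of that row, by adding $t$ times the row above. Any $A_k$ that contains one of these rows also contains the row above it. So the substitution multiplies $A_k$ by a unitriangular matrix. It therefore fixes every maximal minor, and hence fixes $f$.

Lemma \ref{lem:tworow} now gives \eqref{eq:interlace} for $\beta\in S_\alpha$. If $\beta$ lies to the left of $S_\alpha$, both sides vanish. If it lies to the right, then $g_{\alpha+1,\beta}\leq d_{\alpha+1}\leq d_\alpha=g_{\alpha,\beta-1}$.

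For a backward pair, apply the same argument with the orders of the rows and of the columns both reversed. It gives
\[
\sum_{\beta'\geq\beta}m_{\alpha\beta'}\leq\sum_{\beta'>\beta}m_{\alpha+1,\beta'}.
\]
This reads $d_\alpha-g_{\alpha,\beta-1}\leq d_{\alpha+1}-g_{\alpha+1,\beta}$, which is again \eqref{eq:interlace}.

Thus $\ini(f)$ is a multiple of some $x^T$, and the minors form a SAGBI basis. Finally, $a$ is an integral linear function of the exponent. The exponents of the $x^T$ are therefore all the lattice points of a rational polyhedral cone, so the initial algebra is normal.
\end{proof}

The SAGBI and normality statements extend to disjoint unions of paths and cycles, because the Pl\"ucker algebra is then a tensor product.

\begin{eg}
Take four arrows $0\to1$, two arrows $1\to2$, and $\br=(1,2,1)$. This is the example treated separately at the end of \cite[\S6]{K}. Its graph is a double edge. Here $A_1$ is a generic $2\times4$ matrix and, in our ordering,
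\[
A_2=\begin{bmatrix}A_1&0\\ Y&Y'\\ 0&A_1\end{bmatrix}
\]
with $Y,Y'$ generic $3\times4$ matrices. A tableau of degree $(1,1)$ consists of a column of length seven and a column of length two. The short column must lie entrywise between the top two entries of the long one and its bottom two entries reduced by $4$. The eight long columns allow $3,5,6,6,6,6,5,3$ short ones. The total is $40=h^0(\det W_1\otimes W_2)$.
\end{eg}

\subsection{Vertices of dimension one}\label{sec:thin}
Call a vertex \emph{thin} if its dimension is one. In particular $0$ is thin. We reduce Theorem \ref{thm:thin} to Theorem \ref{thm:sagbi} by cutting the quiver at its thin vertices.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Form a quiver $Q'$ as follows. Delete each arrow $e$ joining two thin vertices, and keep its coordinate $y_e$ as a separate variable. If a remaining arrow has a thin tail, move the tail to $0$. If it has a thin head, give it a new thin head of its own. Then discard the old thin vertices other than $0$. The inequalities $s_i>r_i$ hold in $Q'$, and by hypothesis its graph is a disjoint union of paths and cycles.

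Using the matrices $B_i$, regard $R=\Pl(Q,\br)$ and $R'=\Pl(Q',\br')[y]$ as algebras of functions on $\Rep(Q,\br)$. The generators of $R'$ are its Pl\"ucker coordinates and the $y_e$. Each is the determinant of $r_k$ paths of $Q$ that end at a vertex $k$, start at thin vertices, and have no thin interior vertex. Call $k$ the \emph{head} of the generator, and call the $r_k$ starting points its \emph{tails}.

Write $[\pi_1,\dots,\pi_r]$ for the determinant of such paths. Cutting each path from $0$ to $k$ at its last thin vertex before $k$ gives
\begin{equation}\label{eq:cut}
[\gamma_1\pi_1,\dots,\gamma_r\pi_r]=[\pi_1,\dots,\pi_r]\,[\gamma_1]\cdots[\gamma_r],
\end{equation}
where a trivial path contributes $1$. For a thin vertex $j\geq1$, let $\deg_j$ be the degree in the arrows into $j$ minus the degree in the arrows out of $j$. On a monomial in the generators, $\deg_j$ counts heads at $j$ minus tails at $j$.

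By \eqref{eq:cut} and induction, each non-zero Pl\"ucker coordinate of $Q$ is, up to sign, a monomial in the generators with all $\deg_j\geq0$. Conversely, take a monomial with all $\deg_j\geq0$. Assign to each tail at $j\geq1$ its own factor with head $j$. Since $Q$ is acyclic, this arranges the factors into rooted trees. By \eqref{eq:cut}, the product over each tree is a Pl\"ucker coordinate of $Q$, up to sign. Hence $R$ is the sum of the graded pieces of $R'$ with all $\deg_j\geq0$.

Now embed $R'$ in $\CC[x,y]$ using the matrices $A_i$ of $Q'$. We claim that each $\deg_j$ is induced by a grading of the variables $x,y$. The degree in an arrow with a new head is the coordinate $a_i$ at that head, which is linear in the exponent by \eqref{eq:degree}. For an arrow $e$ out of $0$ in $Q'$, passing to complementary minors shows that the degree in $e$ is
\[
\sum_k a_k\,\#\{\pi\in\Pi_k:\pi\text{ begins with }e\}
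\]
minus the degree in those $x^{(i)}_{t\gamma}$ for which $\gamma$ begins with $e$. This too is linear in the exponent, which proves the claim.

Let $0\neq f\in R$. By Theorem \ref{thm:sagbi}, $\ini(f)$ is a multiple of the initial term of a monomial in the generators of $R'$. By the claim, this monomial has all $\deg_j\geq0$, so it is a product of Pl\"ucker coordinates of $Q$. These coordinates therefore form a SAGBI basis of $R\subset\CC[x,y]$. The semigroup of $\ini(R)$ is the intersection of the normal semigroup of $\ini(R')$ with rational half-spaces, so it is normal. Now apply Lemma \ref{lem:gor}.
\end{proof}

\section{Ladder quivers and mirrors}\label{sec:ladder}

We return to types $A$ and $\widetilde A$. Let $X(Q)$ be the Gorenstein toric variety given by Theorem \ref{thm:sagbi} and Lemma \ref{lem:gor}. For $a$ with positive entries, it is the toric variety of the polytope $P(a)$ whose lattice points are the tableaux of degree $a$.

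We use the $g_{\alpha\beta}$ as coordinates on $P(a)$. Call $(\alpha,\beta)$ \emph{free} if both $\beta$ and $\beta+1$ lie in $S_\alpha$. The other coordinates are \emph{frozen}: they equal $0$ for $\beta<\min S_\alpha$, and $d_\alpha$ for $\beta\geq\max S_\alpha$. In the free coordinates, taken modulo the period, $P(a)$ is defined by
\begin{equation}\label{eq:poly}
g_{\alpha\beta}-g_{\alpha,\beta-1}\geq0,\qquad g_{\alpha,\beta-1}-g_{\alpha+1,\beta}+\delta_\alpha\geq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:degen}]
Each inequality in \eqref{eq:poly} involves the difference of two coordinates. So the system is totally unimodular, and $X(Q)$ is unimodular by Lemma \ref{lem:unimod}.

Suppose the graph has type $A$. Draw a directed graph on the points $(\alpha,\beta)$ with $1\leq\alpha\leq L$ and $0\leq\beta\leq N$, with one straight edge for each inequality in \eqref{eq:poly}. The edges do not cross. Add a vertex $*$ outside the rectangle, and join it without crossings to all the points $(\alpha,0)$ and $(\alpha,N)$.

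In each row the frozen points form two disjoint segments, one at each end. The new edges, together with the edges within these segments, form a tree. Contracting it gives a connected plane graph $G$ whose vertices are $*$ and the free points. The inequalities attached to the contracted edges all read $0\geq0$.

The left-hand sides of the remaining inequalities form a vector $y=c+dg$ indexed by the edges of $G$. Here $c$ is a fixed integral vector, $d$ is the coboundary map of $G$, and $g(*)=0$. By planar duality, $d$ identifies the lattice of such $g$ with the lattice of integral cycles of the dual quiver $G^*$. Hence $P(a)$ is isomorphic, as a lattice polytope, to the flow polytope
\[
\{y\geq0:\partial y=\partial c\}
\]
of $G^*$. This quiver is acyclic because $P(a)$ is non-empty and bounded. So $X(Q)$ is a toric quiver variety.
\end{proof}

The quiver $G^*$ plays the role of the ladder quiver of \cite{K}. The small resolution of $X(Q)$ lets us apply two known theorems of symplectic geometry.

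\begin{cor}\label{cor:mirror}
Suppose that the graph has type $A$ or $\widetilde A$ and that $s_i>s_i'$ for all $i$. Let $f=\sum_v x^v$, summed over the primitive ray generators of $X(Q)$. Then the classical period of $f$ is the regularized quantum period of $M_Q$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem:gor} and \ref{lem:unimod}, $X(Q)$ is Fano and has a small resolution. Polarize the family anticanonically. Transport to $M_Q$ the torus fiber over the interior lattice point of the moment polytope. That point has lattice distance one from every facet, so we obtain a monotone Lagrangian torus.

For a degeneration to a toric Fano variety with a small resolution, \cite[Theorem 1.2]{NNU} shows that the potential of this torus has exactly one monomial for each ray, with coefficient one. So the potential is $f$. By \cite[Theorem 1.1]{Ton}, for $d\geq2$ the constant term of the $d$th power of the potential of a monotone torus is $d!$ times the $d$th coefficient of the quantum period.
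\end{proof}

\section{Quiver flag varieties without such degenerations}\label{sec:obstr}

\subsection{Toric ideals of codimension two}
Both of our obstructions come from the following count.

\begin{lem}\label{lem:codim2}
Let $m\geq3$, and let $J$ be a homogeneous toric ideal of codimension two containing no non-zero form of degree less than $m$. Then $\dim J_m\leq m$.
\end{lem}

\begin{proof}
The ideal contains no variable. After rescaling the variables, it is spanned by the binomials $z^b-z^{b'}$ with $b-b'$ in a saturated lattice $\Lambda\subset\ZZ^n$ of rank two. Every non-zero $u\in\Lambda$ has coordinate sum zero and $\|u\|:=\sum|u_i|\geq2m$. Call $u$ \emph{minimal} if $\|u\|=2m$. Then $J_m$ is spanned by one binomial for each pair $\pm u$ of minimal vectors. No minimal vector lies in $2\Lambda$, so each pair lies in one of the three non-zero classes of $\Lambda/2\Lambda$.

Suppose that $u\neq\pm u'$ are minimal and lie in the same class. Then $(u\pm u')/2$ are non-zero elements of $\Lambda$, so
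\[
4m\leq\Bigl\|\frac{u+u'}2\Bigr\|+\Bigl\|\frac{u-u'}2\Bigr\|=\sum_i\max(|u_i|,|u'_i|)\leq\|u\|+\|u'\|=4m.
\]
Thus $u$ and $u'$ have disjoint supports. Since $u\equiv u'\pmod 2$, all their entries are even. The positive entries of $u$ sum to $m$, so $m$ is even. For odd $m$ there are therefore at most three pairs.

For even $m$, no class contains three pairs, because three non-zero vectors with disjoint supports are independent. If two classes contained two pairs each, then $\Lambda$ would lie in $2\ZZ^n$, contradicting saturation. So there are at most four pairs, and $4\leq m$.
\end{proof}

For comparison, let $I_m$ be the ideal of maximal minors of a generic $m\times(m+1)$ matrix, in a polynomial ring with $n\geq m(m+1)$ variables. It is prime of codimension two, and is generated by $m+1$ independent forms of degree $m$. The quotient is normal \cite{BV}. By the Hilbert--Burch resolution, its Hilbert series is
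\begin{equation}\label{eq:hilb}
\frac{1+2t+\dots+mt^{m-1}}{(1-t)^{n-2}}.
\end{equation}
By Lemma \ref{lem:codim2}, for $m\geq3$ no toric ideal has the same Hilbert function as $I_m$.

\subsection{Determinantal quiver flag varieties}
Let $Q^\circ$ be any acyclic quiver, and let $m_j$ be the number of paths from $j$ to a sink. Thus $m_j=1$ at a sink, and $m_j=\sum_{s(e)=j}m_{t(e)}$ elsewhere. Suppose that some $m_j$ is at least $3$. Then some source of $Q^\circ$, which we label $1$, has $m:=m_1\geq3$. Set
\begin{equation}\label{eq:example}
r_1=m-1,\qquad n_1=m+1,\qquad r_j=m_j\quad(j\geq2),
\end{equation}
and choose the other $n_j$ so that $s_j>r_j$. Then $s_1=m+1>m=s_1'$, and $s_j>r_j\geq s_j'$ for $j\geq2$. So $M_Q$ is Fano.

The sinks are thin. Their Pl\"ucker coordinates $z_\pi$ are indexed by the paths from $0$ to a sink. Those that begin with an arrow $0\to1$ form an $m\times(m+1)$ matrix $Z$, with rows indexed by the paths from $1$ to a sink.

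\begin{lem}\label{lem:det}
The ideal $I\cap\CC[z]$ is generated by the maximal minors of $Z$. The coordinates $z$ map $M_Q$ birationally onto its image.
\end{lem}

\begin{proof}
The matrix $Z$ factors through $\CC^{r_1}$, so its rank is less than $m$. Conversely, let $z$ be any point at which $Z$ has rank less than $m$. Let $F_j$ be the space of functions on the paths from $j$ to a sink. Put $V_j=F_j$ for $j\geq2$, and let $V_1\subset F_1$ be a hyperplane containing the columns of $Z$.

Let an arrow $e$ of $Q^\circ$ send a function $\phi$ to the function $\pi\mapsto\phi(e\pi)$. Let an arrow $e$ out of $0$ send $1$ to the function $\pi\mapsto z_{e\pi}$. No arrow of $Q^\circ$ enters $1$, so this defines a representation of dimension $\br$ with coordinates $z$. Stable representations are dense, so the first assertion follows.

For any representation $V$, with bases chosen at $0$ and at the sinks, composing along paths gives maps $V_j\to F_j$. They are injective in the representation just constructed, hence for general $V$. If $V$ is also stable, the image of $V_j$ is spanned by the functions $\pi\mapsto z_{\gamma\pi}$ with $\gamma\in\Pi_j$. So a general $V$ is determined by $z$.
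\end{proof}

\begin{thm}\label{thm:fail}
Suppose that some vertex of $Q^\circ$ has at least three paths to the sinks. Then for the Fano quiver flag variety \eqref{eq:example}, no toric ideal has the same multigraded Hilbert function as $I$.
\end{thm}

\begin{proof}
Let $J$ be such an ideal. The subring $\CC[z]\subset\CC[p]$ is the sum of the graded pieces whose degree is supported on the sinks. So $J\cap\CC[z]$ is a toric ideal with the Hilbert function of $I\cap\CC[z]=I_m$. This contradicts Lemma \ref{lem:codim2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:sagbi} gives (1)$\Rightarrow$(2), and Lemma \ref{lem:gor} gives (2)$\Rightarrow$(3). If $\Gamma$ is neither a path nor a cycle, it has a vertex of valence at least three. Order the vertices starting with this one, and orient each edge from its earlier to its later end. Then $m_1\geq3$, and Theorem \ref{thm:fail} shows that (3) fails.
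\end{proof}

\begin{eg}
Take four arrows $0\to1$, one arrow from $1$ to each of three sinks, and $\br=(1,2,1,1,1)$. Then $M_Q$ is the Fano sevenfold of lines in $\PP^3$ with three marked points. It is observed in \cite{K} that the proof given there cannot accommodate a third leg. Theorem \ref{thm:fail} shows that the statement itself fails.
\end{eg}

\subsection{Arbitrary degenerations}
In an arbitrary degeneration the bundles $\det W_i$ need not extend to line bundles. They do extend as Weil divisors, and the next proposition controls the sections of these.

We use two results of \cite{BCHM}. A klt variety has a small $\QQ$-factorialization (Corollary 1.4.3 there). A klt pair that is projective over a base, with relatively big log canonical divisor, has a relative log canonical model (Theorem 1.2 there).

\begin{prop}\label{prop:flat}
Let $\cX\to C$ be a flat projective family over a smooth pointed curve $(C,0)$. Suppose that the fibers over $C\setminus0$ are isomorphic to a smooth Fano variety $M$, and that $X_0$ is a Gorenstein terminal Fano variety. Let $E$ be a big and globally generated line bundle on $M$. Then there is a Weil divisor $D_0$ on $X_0$ such that
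\[
h^0(X_0,kD_0)=h^0(M,E^{k})
\]
for all sufficiently large and divisible $k$.
\end{prop}

\begin{proof}
After a finite base change and shrinking, we may assume that $C$ is affine, that $0$ is a principal divisor, and that the family is trivial over $C\setminus0$. The total space is normal and Gorenstein, and $-K_\cX$ is ample. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(\cX,X_0)$ is plt.

Choose an effective divisor representing $E$, and let $\cD$ be the closure in $\cX$ of its product with $C\setminus0$. The total space is smooth along the smooth locus of $X_0$, so $\cD$ restricts to a Weil divisor $D_0$ on $X_0$.

\emph{Step 1: making $\cD$ $\QQ$-Cartier.} Take a small $\QQ$-factorialization of $\cX$, and then its log canonical model over $\cX$ with boundary a small multiple of $\cD$. This gives a small projective morphism $\cX'\to\cX$ such that the transform $\cD'$ is $\QQ$-Cartier and relatively ample. The pair $(\cX',X_0')$ is plt, so the special fiber $X'_0$ is normal \cite[Proposition 5.51]{KM}. The morphism $X_0'\to X_0$ is birational and crepant. Since $X_0$ is terminal, this morphism is small and $X'_0$ is terminal. For divisible $k$ we therefore have
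\[
h^0(X_0,kD_0)=h^0(X_0',k\cD'|_{X'_0}).
\]

\emph{Step 2: making $\cD$ ample.} For small rational $\epsilon>0$, the divisor $-K_{\cX'}+\epsilon\cD'$ is ample. Let $\Delta$ be $1/l$ times a general member of its $l$th multiple, with $l$ large and divisible, and put $\Delta_0=\Delta|_{X_0'}$. By Bertini's theorem, $(\cX',X'_0+\Delta)$ is plt and $(X'_0,\Delta_0)$ is terminal. Since $X_0'$ is principal,
\[
K_{\cX'}+X_0'+\Delta\sim_\QQ K_{\cX'}+\Delta\sim_\QQ\epsilon\cD'.
\]

This divisor is big over $C$, so the log canonical model $\cY=\Proj\bigoplus_kH^0(k\cD')$ exists. The transform $\cD_\cY$ is ample. The birational map $\cY\dashrightarrow\cX'$ contracts no divisor, so the special fiber $Y_0$ is reduced and is the transform of $X_0'$. Discrepancies do not decrease on passing to $\cY$. Hence $(\cY,Y_0+\Delta_\cY)$ is plt, and $Y_0$ is normal.

\emph{Step 3: comparing the special fibers.} Choose a common resolution, with maps $p$ to $\cX'$ and $q$ to $\cY$, on which the transform $\widetilde X_0$ of $X_0'$ is smooth. Then
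\[
p^*(K_{\cX'}+X'_0+\Delta)=q^*(K_\cY+Y_0+\Delta_\cY)+F,
\]
where $F=\epsilon(p^*\cD'-q^*\cD_\cY)$ is effective and $q$-exceptional. So $F_0=F|_{\widetilde X_0}$ is effective. Neither $\cY$ nor $F$ depends on $\Delta$. We may therefore assume that no component of $F_0$ is the transform of a component of $\Delta_0$.

Put $\Theta=\Delta_\cY|_{Y_0}\geq0$. By adjunction, the coefficient in $F_0$ of a prime divisor $G$ is the difference of discrepancies
\[
a(G;Y_0,\Theta)-a(G;X_0',\Delta_0).
\]
Let $G$ be a component of $F_0$. The second discrepancy is non-negative, because the pair is terminal and $G$ is not a component of $\Delta_0$. So the first discrepancy is positive, and $G$ is exceptional over $Y_0$.

As $Y_0$ is normal, it follows that for divisible $k$
\[
h^0(X_0',k\cD'|_{X'_0})=h^0(Y_0,k\cD_\cY|_{Y_0}).
\]
For large $k$, flatness and Serre vanishing show that this equals the corresponding number on a general fiber of $\cY$. That number is $h^0(M,E^k)$.
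\end{proof}

\begin{thm}\label{thm:unique}
Suppose that $Q^\circ$ has a unique sink, and that some vertex has at least three paths to it. Then the Fano quiver flag variety \eqref{eq:example} has no flat projective degeneration to a unimodular toric Fano variety.
\end{thm}

\begin{proof}
Suppose that $X_0$ is such a degeneration. By Lemma \ref{lem:unimod} it is Gorenstein and terminal. Let $E$ be the tautological line bundle at the sink. By Lemma \ref{lem:det}, $E$ defines a birational morphism onto the normal variety $V(I_m)\subset\PP^{n-1}$. So for large $k$, $h^0(M_Q,E^k)$ is the coefficient $h(k)$ of $t^k$ in \eqref{eq:hilb}. Since $m-1<n-2$, the function $h(k)$ is given by one polynomial for all $k\geq0$.

Take $D_0$ as in Proposition \ref{prop:flat}, and replace it by a linearly equivalent torus-invariant divisor. Let $P$ be its polytope, so that $h^0(X_0,kD_0)$ counts the lattice points of $kP$. In a lattice basis consisting of ray generators, the matrix of all ray generators of $X_0$ is totally unimodular. Hence $P$ is a lattice polytope, and the semigroup ring of the cone over $P$ is generated in degree one.

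The Hilbert function of this ring is the Ehrhart polynomial of $P$. It agrees with $h(k)$ for infinitely many $k$, and therefore for all $k\geq0$. The ring is thus the quotient of a polynomial ring in $h(1)=n$ variables by a toric ideal with the Hilbert function of $I_m$. This contradicts Lemma \ref{lem:codim2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Take four arrows $0\to1$, three arrows $1\to2$, any number $n_2\geq0$ of arrows $0\to2$, and $\br=(1,2,1)$. This is \eqref{eq:example} with $m=3$. The variety is the bundle of one-dimensional quotients of $W_1^{\oplus3}\oplus\cO^{\oplus n_2}$ over $\Gr(4,2)$, and has dimension $9+n_2$. Theorem \ref{thm:unique} applies.
\end{proof}

\end{document}
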